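\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\rm(\alph*)}}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cC{\mathcal C}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\ext{\operatorname{ext}}
\newcommand\add{\operatorname{add}}
\newcommand\ind{\operatorname{ind}}
\newcommand\Pol{\operatorname{Pol}}
\newcommand\wt{\operatorname{wt}}
\newcommand\udim{\operatorname{\underline{dim}}}

\title{Reachable rigid objects and\\ cluster monomials in tensor products}
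\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a criterion for a rigid object of a $2$-Calabi--Yau category to be reachable by mutation, which applies whenever the shift functor preserves the mutation class. We use it for preprojective algebras of Dynkin type, where we show that a fixed multiple of any module can be replaced by a reachable rigid module with the same dimension vector and no larger top or socle. As a consequence, the tensor cone of every simply-laced simple group is triangulated by cluster cones: after a uniform stretching, every non-zero tensor multiplicity space contains a cluster monomial. In particular, every component of stable multiplicity one is given by a cluster monomial.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a simply connected simple complex group of type $A$, $D$ or $E$ and of rank at least $2$, and let $N\subset G$ be a maximal unipotent subgroup. For dominant weights $\lambda,\mu,\nu$, the multiplicity space $\Hom_G(V_\nu,V_\lambda\otimes V_\mu)$ is naturally a subspace
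$$C(\lambda,\mu,\nu)\subset\C[N].$$
The triples for which it is non-zero generate the \emph{tensor cone} $\Gamma(G)$. By work of Gei\ss, Leclerc and Schr\"oer~\cite{GLS06,GLS11}, the cluster structure of $\C[N]$ is governed by the preprojective algebra $\Pi$ of the Dynkin diagram. The cluster monomials correspond to the \emph{reachable} rigid $\Pi$-modules, that is, those obtained from a standard maximal rigid module by mutation.

Outside finitely many types, the cluster monomials do not span $\C[N]$. They are defined by a recursion, and it is hard to decide whether a given function is one of them. Already for rigid modules this is the reachability conjecture of~\cite{GLS06,BIRS}. The purpose of this paper is to solve a numerical form of the problem: we determine, up to scaling, which multiplicity spaces contain a cluster monomial.

\subsection{Main results}
Let $\cC$ be a $2$-Calabi--Yau triangulated category with a cluster-tilting object $T$. We consider real functions on the objects of $\cC$ whose failure to be additive on triangles is measured by reachable objects, and we call them \emph{admissible} (Definition~\ref{def-adm}). Our first result says that minimising such a function produces reachable objects.

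\begin{Thm}[Theorem~\ref{thm-criterion}]\label{intro-1}
Assume that $T[1]$ is reachable from $T$, and let $\varphi\geq0$ be a strictly admissible function on $\cC$. Then every object $E$ with $\varphi(E)=0$ is rigid and reachable.
\end{Thm}

No assumption is made on the representation type. Applied to the stable category of $\Pi$, the criterion gives the following. Here $S_i$ denotes the simple module at the vertex $i$.

\begin{Thm}[Theorem~\ref{thm-dominate}]\label{intro-2}
Let $X_1,\dots,X_s$ be reachable $\Pi$-modules. There is an integer $d\geq1$ such that for every $\Pi$-module $M$ there is a reachable module $R$ with $\udim R=d\udim M$ and
$$\hom(R,S_i)\leq d\hom(M,S_i),\qquad \hom(X_k,R)\leq d\hom(X_k,M)$$
for all $i$ and $k$.
\end{Thm}

Our main application is to tensor products. Every cluster variable has a weight in $\Gamma(G)$; see~\eqref{eq-wt}. Throughout, the frozen variables count as cluster variables and are not inverted. We call $(\omega_i,0,\omega_i)$ and $(0,\omega_i,\omega_i)$ the \emph{Cartan triples}, where the $\omega_i$ are the fundamental weights.

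\begin{Thm}[Theorem~\ref{thm-tensor}]\label{intro-3}
The cone $\Gamma(G)$ is the support of a finite simplicial fan, each of whose cones is spanned by Cartan triples and weights of variables from a single cluster. There is an integer $d\geq1$, depending only on $G$, such that $C(d\lambda,d\mu,d\nu)$ contains a cluster monomial for every triple of dominant weights $(\lambda,\mu,\nu)\in\Gamma(G)$.
\end{Thm}

Thus every extremal ray of $\Gamma(G)$ is spanned by a Cartan triple or by the weight of a cluster variable. When the multiplicity is stably one, no stretching is needed.

\begin{Cor}[Corollary~\ref{cor-one}]\label{intro-4}
If $V_{m\nu}$ occurs exactly once in $V_{m\lambda}\otimes V_{m\mu}$ for every $m\geq1$, then $C(\lambda,\mu,\nu)$ is spanned by a cluster monomial.
\end{Cor}

We do not prove the reachability conjecture itself; Remark~\ref{rem-gap} explains what is missing. We also obtain no explicit bound on $d$.

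\subsection{Related works and motivation}
Tensor multiplicities count lattice points in polytopes, by Berenstein and Zelevinsky~\cite{BZ}. These polytopes were interpreted in cluster-theoretic terms in~\cite{GS,GHKK,Fei21}. Their lattice points label whole bases, and such bases contain elements that are not cluster monomials, for instance Leclerc's imaginary vectors~\cite{Lec}. Theorem~\ref{intro-3} shows that a fixed dilation of each non-empty polytope meets the cluster complex.

The idea of choosing a point of the polytope by linear programming is due to Knutson and Tao~\cite{KT}, whose largest lifts prove the saturation theorem in type $A$. Theorem~\ref{intro-1} gives a structural description of such optimal points in all simply-laced types, though it does not give their integrality. The extremal rays of $\Gamma(G)$ were constructed by geometric methods by Belkale and Kiers~\cite{BKi}. To our knowledge, it was not known in general that they come from cluster variables.

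All rigid objects are reachable in acyclic cluster categories~\cite{BMRRT}; see~\cite{Sak} for the monoidal version. Beyond the acyclic and tame cases, reachability is usually proved for an explicit family by constructing mutation sequences, as in the recent paper~\cite{Fei26}. The hypothesis of Corollary~\ref{intro-4} is of a different kind, and it is known for large families. It holds for every Littlewood--Richardson coefficient equal to $1$ by~\cite{KTW}, and for the cohomological components of Dimitrov and Roth in every type~\cite{DR}.

Our proof uses Fei's theorem on tropical $F$-polynomials~\cite{Fei23}, Palu's index formula~\cite{Pal}, and the reduction of Iyama and Yoshino~\cite{IY}. Lemma~\ref{lem-projection} is a form of the compatibility of Bongartz completion with mutation, due to Cao and Li~\cite{CL} and Cao, Wang and Zhang~\cite{CWZ}. Admissible functions are close to Cao's tropical invariant~\cite{Cao}, and comparing objects by their values is a categorical counterpart of Qin's dominance order~\cite{Qin}.

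\subsection{Plan of the paper}
Section~\ref{sec-review} collects what we need on indices, general morphisms and reduction. In Section~\ref{sec-criterion} we introduce admissible functions and prove Theorem~\ref{intro-1}. Section~\ref{sec-preproj} contains the proof of Theorem~\ref{intro-2} and a consequence for Mirkovi\'c--Vilonen polytopes. In Section~\ref{sec-tensor} we deduce Theorem~\ref{intro-3} and Corollary~\ref{intro-4}.

\section{Cluster-tilting objects and reduction}\label{sec-review}

In this section $\cC$ is a $\C$-linear, Hom-finite, Krull--Schmidt triangulated category which is $2$-Calabi--Yau. In particular, for every object $E$ there is a linear form $\operatorname{tr}$ on $\Hom(E,E[2])$ such that the pairing
\begin{equation}\label{eq-serre}
\Hom(E,F)\times\Hom(F,E[2])\to\C,\qquad(\xi,\zeta)\mapsto\operatorname{tr}(\zeta\circ\xi)
\end{equation}
is perfect for all $F$. We write $\hom$ and $\ext^1$ for the dimensions of $\Hom$ and $\Ext^1$, and $|E|$ for the number of isomorphism classes of indecomposable summands of $E$.

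\subsection{Review on indices}
An object $E$ is \emph{rigid} if $\Ext^1(E,E)=0$. An object $T$ is \emph{cluster-tilting} if $\add T=\{E:\Ext^1(T,E)=0\}$. We identify cluster-tilting objects having the same additive closure. For an object $X$ and a triangle
\begin{equation}\label{eq-triangle}
E'\to E\to E''\xrightarrow{\ \xi\ }E'[1],
\end{equation}
we set
$$r_X(\xi):=\operatorname{rank}\big(\Hom(X,E'')\xrightarrow{\ \xi\circ-\ }\Hom(X,E'[1])\big).$$
This number is additive in $X$.

\begin{Thm}\label{thm-index}
Let $T=T_1\oplus\dots\oplus T_n$ be a basic cluster-tilting object.
\begin{enumerate}
\item Every object $E$ is the cone of a morphism $T'\to T''$ in $\add T$. The \emph{index} $\ind_TE:=[T'']-[T']\in\Z^n$ depends only on $E$ \cite{KR,Pal}.
\item A rigid object $E$ has $|E|\leq n$, with equality if and only if $E$ is cluster-tilting. In that case the indices of its indecomposable summands form a basis of $\Z^n$ \cite{DK,AIR}.
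\item There is a linear map $\theta_T\colon\Z^n\to\Z^n$ such that
$$\ind_TE'-\ind_TE+\ind_TE''=\theta_T\big(r_{T_1}(\xi),\dots,r_{T_n}(\xi)\big)$$
for every triangle~\eqref{eq-triangle} \cite{Pal,Jor}.
\end{enumerate}
\end{Thm}

Two cluster-tilting objects differ by a \emph{mutation} if they share exactly $n-1$ indecomposable summands. An object is \emph{reachable} from $T$ if it lies in $\add V$ for some $V$ obtained from $T$ by finitely many mutations. Reachable objects are rigid.

\subsection{General morphisms}
Let $L$ be a finite-dimensional module over $\add T$, that is, a covariant linear functor to finite-dimensional vector spaces. For $g\in\R^n$ put
$$F_L(g):=\max_{L'\subset L}\Big(-\sum_i g_i\dim L'(T_i)\Big),$$
where $L'$ runs over the submodules of $L$. This is the maximum of finitely many integral linear forms. If $f\colon T'\to T''$ is a morphism in $\add T$, then $\ker L'(f)\subset\ker L(f)$ for every $L'$, and hence
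\begin{equation}\label{eq-lower}
\dim\ker L(f)\geq F_L\big([T'']-[T']\big).
\end{equation}
Fei proved that this bound is attained after scaling.

\begin{Thm}[{\cite[Theorem 3.6]{Fei23}}]\label{thm-fei}
Let $T',T''\in\add T$ have no common summand. There is an $m\geq1$ such that equality holds in~\eqref{eq-lower} for a general morphism $f\colon T'^{\oplus m}\to T''^{\oplus m}$.
\end{Thm}

By taking direct sums and using semicontinuity, we may replace $m$ by any positive multiple.

\subsection{Reduction}
Let $U\in\add T$ be non-zero. Put $U^\perp:=\{E:\Ext^1(U,E)=0\}$, and let $\cC_U$ be the quotient of $U^\perp$ by the morphisms factoring through $\add U$.

\begin{Thm}[{\cite[Section 4]{IY}}]\label{thm-IY}
The category $\cC_U$ is triangulated and $2$-Calabi--Yau. Its inverse shift $E\langle-1\rangle$ is the cocone of a right $\add U$-approximation of $E$. Moreover:
\begin{enumerate}
\item for $E',E''\in U^\perp$ there is a natural isomorphism $\Ext^1_{\cC_U}(E'',E')\cong\Ext^1_\cC(E'',E')$;
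\item the triangles of $\cC_U$ are, up to isomorphism, the images of the triangles~\eqref{eq-triangle} with terms in $U^\perp$, the connecting morphisms corresponding under {\rm(a)};
\item the cluster-tilting objects of $\cC_U$ correspond to those of $\cC$ whose additive closure contains $U$.
\end{enumerate}
\end{Thm}

For $X\in\cC$, take a minimal right $\add U[-1]$-approximation and complete it to a triangle
\begin{equation}\label{eq-bar}
U_X[-1]\to X\xrightarrow{\ \iota\ }\overline X\to U_X.
\end{equation}
The assignment $X\mapsto\overline X$ commutes with direct sums.

\begin{Lem}\label{lem-projection}
With the notation above, the following hold.
\begin{enumerate}
\item We have $\overline X\in U^\perp$, and $r_X(\xi)=r_{\overline X}(\xi)$ for every triangle~\eqref{eq-triangle} with terms in $U^\perp$. The latter number is the same in $\cC$ and in $\cC_U$.
\item If $V$ is cluster-tilting in $\cC$, then $\overline V$ is cluster-tilting in $\cC_U$.
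\item If $X$ is reachable from $T$ in $\cC$, then $\overline X$ is reachable from $T$ in $\cC_U$.
\item If $T[-1]$ is reachable from $T$ in $\cC$, then $T\langle-1\rangle$ is reachable from $T$ in $\cC_U$.
\end{enumerate}
\end{Lem}

\begin{proof}
Apply $\Hom(U[-1],-)$ to~\eqref{eq-bar}. The approximation property and the rigidity of $U$ give $\overline X\in U^\perp$. For $E\in U^\perp$ we have $\Hom(U_X,E[1])=0$. Hence composition with $\iota$ gives a surjection and an injection
\begin{equation}\label{eq-surj-inj}
\Hom(\overline X,E)\twoheadrightarrow\Hom(X,E),\qquad\Hom(\overline X,E[1])\hookrightarrow\Hom(X,E[1]).
\end{equation}
This proves $r_X(\xi)=r_{\overline X}(\xi)$. The last claim of (a) follows from Theorem~\ref{thm-IY}(a).

Next assume that $X$ is rigid, and let $\zeta\colon\overline X\to\overline X[1]$ be a morphism. Since $\Hom(\overline X,U_X[1])=0$, it factors through $X[1]$. Thus $\zeta\circ\iota=0$, and $\zeta=0$ by~\eqref{eq-surj-inj}. So $\overline X\oplus U$ is rigid.

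We now use indices with respect to $T[-1]$. Since $\Hom(T[-1],U_X)=0$, Theorem~\ref{thm-index}(c) gives
$$\ind_{T[-1]}X=\ind_{T[-1]}\overline X-\ind_{T[-1]}U_X.$$
Let $W$ be a summand of a cluster-tilting object. The indices of its indecomposable summands are linearly independent, and by this formula they lie in the span of the indices of the summands of $\overline W\oplus U$. Therefore
$$|\overline W\oplus U|\geq|W|.$$
Taking $|W|=n$ proves (b). Taking $|W|=n-1$ shows that if $V$ and $V'$ differ by a mutation, then $\overline V$ and $\overline{V'}$ agree or differ by a mutation in $\cC_U$. As $\overline T=T$, this proves (c). Finally, (d) follows from (c), because $\overline{T[-1]}=T\langle-1\rangle$.
\end{proof}

\section{Admissible functions}\label{sec-criterion}

Assume that $\cC$ and $T$ satisfy the following conditions:
\begin{enumerate}[label={\rm(\textbf{C\arabic*})}]
\item $\cC$ is a $2$-Calabi--Yau category as in Section~\ref{sec-review}, and $T$ is a cluster-tilting object.
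\item $T[1]$ is reachable from $T$.
\end{enumerate}
From now on, reachable means reachable from $T$. Since the shift is an autoequivalence, (\textbf{C2}) is equivalent to the reachability of $T[-1]$, and it implies that all shifts of reachable objects are reachable.

By a \emph{function} on $\cC$ we mean a real function $\varphi$ on isomorphism classes of objects. Its \emph{defect} on the triangle~\eqref{eq-triangle} is
$$\partial\varphi(\xi):=\varphi(E')-\varphi(E)+\varphi(E'').$$

\begin{Def}\label{def-adm}
A function $\varphi$ is \emph{admissible} if there are reachable objects $X_1,\dots,X_s$ and real numbers $c_k\geq0$ such that
\begin{equation}\label{eq-defect}
\partial\varphi=\sum_{k=1}^sc_k\,r_{X_k}.
\end{equation}
It is \emph{strictly admissible} if they can be chosen so that $\bigoplus_{c_k>0}X_k$ has a cluster-tilting direct summand.
\end{Def}

We do not require $\bigoplus X_k$ to be rigid. Admissible functions are additive on direct sums and form a convex cone. The long exact sequence gives
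\begin{equation}\label{eq-hom-defect}
\partial\hom(X,-)=r_X+r_{X[1]},\qquad\partial\ext^1(X,-)=r_X+r_{X[-1]}.
\end{equation}
So these two functions are admissible if $X$ is reachable, and strictly admissible if $X$ is also cluster-tilting.

This section is devoted to the following criterion.

\begin{Thm}\label{thm-criterion}
Assume {\rm(\textbf{C1})} and {\rm(\textbf{C2})}. Let $\varphi$ be a strictly admissible function such that $\varphi(E)\geq0$ for all $E\in\cC$. Then every object on which $\varphi$ vanishes is reachable.
\end{Thm}

We first establish three properties of admissible functions.

\begin{Prop}\label{prop-basic}
Assume {\rm(\textbf{C1})} and {\rm(\textbf{C2})}, and let $\cC\neq0$.
\begin{enumerate}
\item If $\varphi\geq0$ is strictly admissible and $\varphi(E)=0$, then $E$ is rigid.
\item Given $X_1,\dots,X_s$, there are finitely many non-zero objects $E_1,\dots,E_p$ with the following property. If $\varphi$ satisfies~\eqref{eq-defect} with all $c_k\geq0$, and $\varphi(E_j)\geq0$ for all $j$, then $\varphi\geq0$.
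\item Let $\varphi$ be strictly admissible, and let $R$ be an object with $\varphi(R)\leq0$. Then there are an admissible function $\psi$ and a reachable object $Y$ such that $\psi(R)\leq0$ and $\psi(Y)<0$.
\end{enumerate}
\end{Prop}

\begin{proof}
For (a), let $V$ be a cluster-tilting summand of $\bigoplus_{c_k>0}X_k$. Any $\xi\in\Ext^1(E,E)$ gives a triangle $E\to F\to E\to E[1]$, and
$$\sum_kc_k\,r_{X_k}(\xi)=2\varphi(E)-\varphi(F)\leq0.$$
Hence $r_V(\xi)=0$. In other words, every element of $\Ext^1(E,E)$ annihilates every morphism from $\add V$ to $E$.

Choose a triangle $V'\to V''\to E\to V'[1]$ with $V',V''\in\add V$. Then $\xi$ vanishes on $V''$, so it factors through a morphism $u[1]\colon V'[1]\to E[1]$. For any $\xi'\in\Ext^1(E,E)$ we have $\xi'\circ u=0$, and therefore $\xi'[1]\circ\xi=0$. Since the pairing~\eqref{eq-serre} is perfect, $\xi=0$.

\medskip

For (b), let $L_k$ be the restriction of $\Hom(X_k,-[1])$ to $\add T$. Let $E$ be the cone of a morphism $f\colon T'\to T''$ in $\add T$, with connecting morphism $\xi\colon E\to T'[1]$. The long exact sequence gives $r_{X_k}(\xi)=\dim\ker L_k(f)$. Writing $g=\ind_TE$ and using~\eqref{eq-lower}, we obtain
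\begin{equation}\label{eq-formula}
\varphi(E)=\sum_ig_i\varphi(T_i)+\sum_kc_k\dim\ker L_k(f)\geq\sum_ig_i\varphi(T_i)+\sum_kc_kF_{L_k}(g).
\end{equation}
Choose a finite complete rational fan of pointed cones in $\R^n$ such that every $F_{L_k}$ is linear on each cone. By Theorem~\ref{thm-fei}, on each ray of this fan there are a non-zero lattice vector $g_j$ and a morphism $f_j$, with cone of index $g_j$, such that $\dim\ker L_k(f_j)=F_{L_k}(g_j)$ for all $k$ at once. Let $E_j$ be the cone of $f_j$. It does not depend on $\varphi$, and it gives equality in~\eqref{eq-formula}.

For arbitrary $E$, write $\ind_TE=\sum a_jg_j$, where $a_j\geq0$ and the $g_j$ that occur lie in one cone. Then~\eqref{eq-formula} reads $\varphi(E)\geq\sum a_j\varphi(E_j)$, which proves (b).

\medskip

For (c), we first find a reachable cluster-tilting object $V$ and a non-zero linear form $a$ on $\R^n$ such that $\psi:=a\circ\ind_V$ is admissible and $\psi(R)\leq0$.

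Suppose that there is a non-zero function $\kappa$ with $\partial\kappa=0$. By Theorem~\ref{thm-index}(a), it is a linear function of $\ind_T$. Both $\kappa$ and $-\kappa$ are admissible, and we let $\psi$ be one that is non-positive on $R$.

Suppose that there is no such $\kappa$. Then a function is determined by its defect. Moreover, $\theta_V$ is invertible over $\R$ for every cluster-tilting object $V$, since a non-zero linear form vanishing on its image would give such a $\kappa$. We may assume that the $X_k$ in~\eqref{eq-defect} are indecomposable and that all $c_k>0$. We have $s\geq1$ by strictness. For each $k$, choose a reachable cluster-tilting object $V_k$ with summand $X_k$. By Theorem~\ref{thm-index}(c) and the invertibility of $\theta_{V_k}$, there is a linear form $a_k\neq0$ such that $\psi_k:=a_k\circ\ind_{V_k}$ has defect $r_{X_k}$. Then $\varphi=\sum c_k\psi_k$. Hence $\psi_k(R)\leq0$ for some $k$, and we take $\psi=\psi_k$.

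In both cases, the indices of the indecomposable summands of $V$ and $V[1]$ are the standard basis vectors and their negatives. So $\psi$ is negative on one of these summands, which is reachable by (\textbf{C2}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-criterion}]
We argue by induction on $n=|T|$. If $n=0$, then $\cC=0$. Assume $n>0$.

\medskip

\textbf{Step 1.} We claim that the theorem holds for every strictly admissible $\chi\geq0$ which vanishes on some non-zero reachable object $U$.

Replacing $T$ by another reachable cluster-tilting object changes neither the reachable objects nor (\textbf{C2}). So we may assume $U\in\add T$. Let $\chi(E)=0$. Then $\chi(E\oplus U)=0$, so $E\in U^\perp$ by Proposition~\ref{prop-basic}(a).

The function $\chi$ vanishes on $\add U$, so its restriction to $U^\perp$ descends to a non-negative function on $\cC_U$. If $\partial\chi=\sum c_kr_{X_k}$, then this function has defect $\sum c_kr_{\overline{X_k}}$, by Theorem~\ref{thm-IY}(b) and Lemma~\ref{lem-projection}(a). It is strictly admissible by parts (b) and (c) of that lemma, and $\cC_U$ satisfies (\textbf{C2}) by part (d). Cluster-tilting objects of $\cC_U$ have fewer than $n$ indecomposable summands. By induction $E$ is reachable in $\cC_U$, and hence in $\cC$ by Theorem~\ref{thm-IY}(c).

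\medskip

\textbf{Step 2.} Now let $\varphi$ be as in the statement, and assume $\varphi(R)=0$ for some $R\neq0$. We deform $\varphi$ to a function whose minima are known.

Take $\psi$ and $Y$ from Proposition~\ref{prop-basic}(c), and a reachable cluster-tilting object $V$ with $Y\in\add V$. Put
$$e:=\ext^1(V,-),\qquad\rho:=\hom(T,-)+\ext^1(T,-).$$
Both are strictly admissible. The function $\rho$ is positive on every non-zero object, because $\Ext^1(T,E)=0$ implies $E\in\add T$.

Apply Proposition~\ref{prop-basic}(b) to the list of all objects occurring in the defects of $\varphi$, $\psi$, $e$ and $\rho$. Add $R$ and $Y$ to the resulting finite set, and denote it by $\{E_1,\dots,E_p\}$. Choose $b>0$ such that
\begin{equation}\label{eq-b}
\psi(E_j)+b\,e(E_j)>0\quad\text{whenever }e(E_j)\neq0.
\end{equation}
Choose $0<\epsilon<1$ such that $\varphi':=\epsilon\varphi+(1-\epsilon)\psi$ is negative on $Y$. Let $(\varphi_t)_{t\in[0,1]}$ be the path which goes linearly from $\varphi$ to $\varphi'$, and then linearly from $\varphi'$ to $\psi+be$. Every $\varphi_t$ is strictly admissible. On the first segment $\varphi_t(R)\leq0$, and on the second $\varphi_t(Y)<0$. Hence the continuous function
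$$m_t:=-\min_j\frac{\varphi_t(E_j)}{\rho(E_j)}$$
is non-negative.

It follows that $\chi_t:=\varphi_t+m_t\rho$ is strictly admissible. It is non-negative on all the $E_j$ and vanishes on at least one of them. By Proposition~\ref{prop-basic}(b), we have $\chi_t\geq0$ on all of $\cC$. Note that $m_0=0$, so $\chi_0=\varphi$.

\medskip

\textbf{Step 3.} Consider the closed sets $I_j:=\{t:\chi_t(E_j)=0\}$, which cover $[0,1]$. Let $A$ be the union of the $I_j$ with $E_j$ reachable, and let $B$ be the union of the others. These two closed sets are disjoint, by Step 1 applied to $\chi_t$.

If $1\in I_j$, then $\psi(E_j)+b\,e(E_j)\leq0$. So $e(E_j)=0$ by~\eqref{eq-b}, and $E_j\in\add V$. Thus $1\in A$. Since $[0,1]$ is connected, we get $0\in A$. This means that $\varphi$ vanishes on a non-zero reachable object, and Step 1 completes the proof.
\end{proof}

\begin{Rem}\label{rem-gap}
For any cluster-tilting object $W$, the function $\ext^1(W,-)$ is non-negative and vanishes exactly on $\add W$. So the reachability conjecture would follow if the objects $X_k$ in Definition~\ref{def-adm} could be arbitrary rigid objects. We do not know how to allow this in the second case of the proof of Proposition~\ref{prop-basic}(c).
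\end{Rem}

\section{Preprojective algebras}\label{sec-preproj}

Let $\Pi$ be the preprojective algebra of the Dynkin diagram of $G$, with vertex set $I$. Modules are finite-dimensional. We denote by $S_i$ and $P_i$ the simple and the indecomposable projective modules, and we view dimension vectors as elements of the root lattice. In this section $\hom$ refers to morphisms of modules, and
$$\varepsilon_i(M):=\hom(M,S_i),\qquad\varepsilon_i^*(M):=\hom(S_i,M).$$

\subsection{The stable category}
We use the following facts from~\cite{GLS06,BIRS,GLS11}. The algebra $\Pi$ is finite-dimensional and self-injective, and its stable category $\cC$ is $2$-Calabi--Yau. Each reduced word $\mathbf i=(i_1,i_2,\dots)$ for the longest element of the Weyl group gives a maximal rigid module $V_{\mathbf i}$, which is cluster-tilting in $\cC$ and has $S_{i_1}$ as a summand. The modules $V_{\mathbf i}$ are related to each other by mutations. Moreover, $V_{\mathbf i}[1]$ is obtained from $V_{\mathbf i}$ by an explicit sequence of mutations~\cite[Section 13]{GLS11}.

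We fix $T=V_{\mathbf i}$, and we call a module \emph{reachable} if its image in $\cC$ is reachable from $T$. Then (\textbf{C1}) and (\textbf{C2}) hold, and all the $S_i$ are reachable.

\begin{Thm}\label{thm-dominate}
Let $X_1,\dots,X_s$ be reachable modules. There is an integer $d\geq1$ such that for every module $M$ there is a reachable module $R$ with
$$\udim R=d\udim M,\qquad\varepsilon_i(R)\leq d\,\varepsilon_i(M),\qquad\hom(X_k,R)\leq d\hom(X_k,M)$$
for all $i$ and $k$.
\end{Thm}

Fix $X_1,\dots,X_s$, and put $X_0:=T$. We first transfer the results of Section~\ref{sec-criterion} to functions on modules of the form
\begin{equation}\label{eq-module-function}
\varphi(M)=\ell(\udim M)+\sum_{i\in I}b_i\,\varepsilon_i(M)+\sum_{k=0}^sc_k\hom(X_k,M),
\end{equation}
where $\ell$ is a real linear form and $b_i,c_k\geq0$.

\begin{Lem}\label{lem-modules}
There are indecomposable modules $M_1,\dots,M_q$ with the following property. If a function~\eqref{eq-module-function} is non-negative on all the $M_j$, then it is non-negative on all modules. If in addition $c_0>0$, then every module on which it vanishes is reachable.
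\end{Lem}

\begin{proof}
Every triangle of $\cC$ is isomorphic to one given by a short exact sequence $0\to E'\to E\to E''\to0$, with class $\xi$. On such a sequence, $\ell\circ\udim$ has defect zero and $\hom(X_k,-)$ has defect $r_{X_k}(\xi)$. The defect of $\varepsilon_i$ is the rank of $\Hom(E',S_i)\to\Ext^1(E'',S_i)$. By the Calabi--Yau property, this equals $r_{S_i[-1]}(\xi)$.

Let $p_i(M)$ be the multiplicity of $P_i$ as a summand of $M$. A non-zero map $M\to S_i$ which factors through a projective lifts to a surjection $M\to P_i$, and this surjection splits. Hence
$$\varepsilon_i(M)-p_i(M)=\dim\Hom_\cC(M,S_i)=\dim\Hom_\cC(S_i[-2],M).$$
By~\eqref{eq-hom-defect}, the right-hand side has defect $r_{S_i[-2]}+r_{S_i[-1]}$. So $-p_i$ has defect $r_{S_i[-2]}$.

The function $\underline\varphi:=\varphi-\sum_i\varphi(P_i)\,p_i$ is additive on direct sums and vanishes on projectives. It therefore defines a function on $\cC$, with
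\begin{equation}\label{eq-stable-defect}
\partial\underline\varphi=\sum_kc_k\,r_{X_k}+\sum_ib_i\,r_{S_i[-1]}+\sum_i\varphi(P_i)\,r_{S_i[-2]}.
\end{equation}
Apply Proposition~\ref{prop-basic}(b) to the reachable objects $X_k$, $S_i[-1]$ and $S_i[-2]$. Let the $M_j$ be the $P_i$ together with the non-projective indecomposable summands of the resulting objects.

Assume $\varphi(M_j)\geq0$ for all $j$. Then all coefficients in~\eqref{eq-stable-defect} are non-negative. Since $\underline\varphi=\varphi$ on modules without projective summands, Proposition~\ref{prop-basic}(b) gives $\underline\varphi\geq0$. Thus $\varphi\geq\underline\varphi\geq0$. If $c_0>0$, then $\underline\varphi$ is strictly admissible, and it vanishes wherever $\varphi$ does. The last claim follows from Theorem~\ref{thm-criterion}.
\end{proof}

\subsection{A fan of reachable modules}
For a module $M$, put
$$v(M):=\big(\udim M,\ (\varepsilon_i(M))_{i\in I},\ (\hom(X_k,M))_{1\leq k\leq s}\big)\in\Z^I\times\Z^I\times\Z^s.$$
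We call the standard basis vectors of the last two factors \emph{slack vectors}. Let $K$ be the convex cone generated by the slack vectors and all the $v(M)$.

\begin{Prop}\label{prop-fan}
The cone $K$ is the support of a finite simplicial fan. Each cone of the fan is spanned by some slack vectors and by vectors $v(R_1),\dots,v(R_m)$, where the $R_j$ are indecomposable and $R_1\oplus\dots\oplus R_m$ is reachable.
\end{Prop}

\begin{proof}
Let $M_1,\dots,M_q$ be as in Lemma~\ref{lem-modules}. If a linear form $\Lambda$ is non-negative on the slack vectors, then $\Lambda\circ v$ has the shape~\eqref{eq-module-function}. If it is also non-negative on the $v(M_j)$, then it is non-negative on $K$, by the lemma. By Farkas' lemma, $K$ is generated by the slack vectors and the $v(M_j)$. These generators are non-zero and have non-negative coordinates, so $K$ is pointed.

Give $v(M_j)$ the height $\hom(T,M_j)$, and give the slack vectors the height $0$. The lower faces of the lifted cone project to a finite fan with support $K$. Each cone $\sigma$ of this fan is obtained as follows: there is a linear form $\Lambda$ whose value on each generator is at most its height, and $\sigma$ is spanned by the generators for which equality holds. Consider
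$$\varphi:=\hom(T,-)-\Lambda\circ v.$$
Since $\Lambda\leq0$ on the slack vectors, $\varphi$ has the shape~\eqref{eq-module-function} with $c_0=1$. It is non-negative on all the $M_j$, and it vanishes on the direct sum of those for which equality holds. By Lemma~\ref{lem-modules}, this direct sum is reachable. It remains to refine the fan to a simplicial one without adding rays.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dominate}]
The fan of Proposition~\ref{prop-fan} is finite, and its cones are spanned by linearly independent lattice vectors. Hence there is a $d\geq1$ such that $d$ times any lattice point of a cone is a non-negative integral combination of the spanning vectors of that cone. In particular,
$$d\,v(M)=v(R)+(\text{a sum of slack vectors})$$
for a module $R=\bigoplus R_j^{\oplus a_j}$, which is reachable.
\end{proof}

\subsection*{Aside: Mirkovi\'c--Vilonen polytopes}
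Let $\Pol(M)$ be the convex hull of the dimension vectors of the submodules of $M$. By~\cite{BK,BKT}, the Mirkovi\'c--Vilonen polytopes of weight $\beta$ are the polytopes of the general modules in the irreducible components of the variety of modules of dimension vector $\beta$. By the same references, for every module $M$ we have
$$\Pol(M)=\{x:\langle\gamma,x\rangle\leq\hom(N(\gamma),M)\text{ for all chamber weights }\gamma\}.$$
Here each $N(\gamma)$ is zero or a summand of some $V_{\mathbf i}$, so it is reachable. Applying Theorem~\ref{thm-dominate} to these modules gives the following.

\begin{Cor}
There is a $d\geq1$ such that for every Mirkovi\'c--Vilonen polytope $P$ of weight $\beta$, the dilation $dP$ contains the polytope of a reachable module of dimension vector $d\beta$.
\end{Cor}

\section{Tensor products}\label{sec-tensor}

The algebra $\C[N]$ is graded by the positive part of the root lattice. The Chevalley generators act on it from the two sides by derivations $e_i$ and $e_i^*$. For dominant weights $\lambda=\sum\lambda_i\omega_i$, $\mu=\sum\mu_i\omega_i$ and $\nu$, the space $\Hom_G(V_\nu,V_\lambda\otimes V_\mu)$ is identified with
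$$C(\lambda,\mu,\nu):=\big\{f\in\C[N]_{\lambda+\mu-\nu}:e_i^{\lambda_i+1}f=(e_i^*)^{\mu_i+1}f=0\text{ for all }i\big\};$$
see for instance~\cite[Section 2]{BKK}.

Every module $M$ defines a function $\delta_M\in\C[N]$ of degree $\udim M$, and $\delta_{M\oplus M'}=\delta_M\delta_{M'}$. We need two known results.
\begin{enumerate}[label=(\roman*)]
\item Take a general module $M$ in each irreducible component of the variety of modules of dimension vector $\lambda+\mu-\nu$. The functions $\delta_M$ for which $\varepsilon_i(M)\leq\lambda_i$ and $\varepsilon_i^*(M)\leq\mu_i$ for all $i$ form a basis of $C(\lambda,\mu,\nu)$. This is the compatibility of Lusztig's dual semicanonical basis with $e_i$ and $e_i^*$; see~\cite{Lus} and~\cite[Sections 2 and 11]{BKK}.
\item The cluster monomials of $\C[N]$ are the functions $\delta_R$ with $R$ reachable, and the cluster variables are those with $R$ indecomposable. A rigid module has an open orbit, so it is general in its component; see~\cite{GLS06,GLS11}.
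\end{enumerate}
Put $\varepsilon(M)=\sum\varepsilon_i(M)\omega_i$ and $\varepsilon^*(M)=\sum\varepsilon^*_i(M)\omega_i$, and define
\begin{equation}\label{eq-wt}
\wt(M):=\big(\varepsilon(M),\ \varepsilon^*(M),\ \varepsilon(M)+\varepsilon^*(M)-\udim M\big).
\end{equation}
The third weight is dominant: by Crawley-Boevey's formula~\cite[Lemma 1]{CB}, its $i$-th coordinate is $\ext^1(M,S_i)$. The \emph{weight} of a cluster monomial $\delta_R$ is $\wt(R)$.

\begin{Thm}\label{thm-tensor}
The cone $\Gamma(G)$ is the support of a finite simplicial fan, each of whose cones is spanned by Cartan triples and weights of variables from a single cluster. There is a $d\geq1$ such that $C(d\lambda,d\mu,d\nu)$ contains a cluster monomial for every triple of dominant weights $(\lambda,\mu,\nu)\in\Gamma(G)$.
\end{Thm}

\begin{proof}
Apply Proposition~\ref{prop-fan}, taking the $X_k$ to be the simple modules. Then $v(M)=(\udim M,\varepsilon(M),\varepsilon^*(M))$. The linear isomorphism
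$$(\beta,\lambda,\mu)\mapsto(\lambda,\mu,\lambda+\mu-\beta)$$
sends $v(M)$ to $\wt(M)$ and the slack vectors to the Cartan triples. We claim that it sends $K$ to $\Gamma(G)$.

If $C(\lambda,\mu,\nu)\neq0$, then by (i) the triple $(\lambda,\mu,\nu)$ is the sum of some $\wt(M)$ and some Cartan triples. So $\Gamma(G)$ lies in the image of $K$. Conversely, let $R$ be reachable, possibly zero, and let $(\lambda,\mu,\nu)$ be the sum of $\wt(R)$ and some Cartan triples. By (i) and (ii),
\begin{equation}\label{eq-contains}
0\neq\delta_R\in C(\lambda,\mu,\nu).
\end{equation}
So the image of every cone of the fan lies in $\Gamma(G)$. This proves the claim, and with it the first statement.

Choose $d$ such that $d$ times any triple of integral weights in a cone of the fan is a non-negative integral combination of the spanning vectors of that cone. The second statement then follows from~\eqref{eq-contains}.
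\end{proof}

An extremal ray of $\Gamma(G)$ is a ray of every finite fan with support $\Gamma(G)$. This gives the following.

\begin{Cor}
Every extremal ray of $\Gamma(G)$ is spanned by a Cartan triple or by the weight of a cluster variable.
\end{Cor}

Finally, we remove the stretching in the case of multiplicity one.

\begin{Cor}\label{cor-one}
Assume $\dim C(m\lambda,m\mu,m\nu)=1$ for all $m\geq1$. Then $C(\lambda,\mu,\nu)$ is spanned by a cluster monomial.
\end{Cor}

\begin{proof}
Let $f$ span $C(\lambda,\mu,\nu)$, and let $d$ be as in Theorem~\ref{thm-tensor}. By the Leibniz rule, $f^d\in C(d\lambda,d\mu,d\nu)$. Hence $f^d$ is a non-zero multiple of a monomial $\prod x_j^{a_j}$ in the variables of some cluster, with all $a_j\geq0$. By the Laurent phenomenon, $f$ is a Laurent polynomial in the $x_j$. Its $d$-th power is a unit of the Laurent polynomial ring, so $f$ is a multiple of a Laurent monomial. Its exponents $a_j/d$ are therefore non-negative integers.
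\end{proof}

\end{document}
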